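\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\par\medskip\noindent{\bf Proof.} }
\newcommand{\done}{$\dashv$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf The Height of the Co-elementary Hierarchy}\\[20pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\sc Abstract.} The {\it height\/} of a compactum $X$ is the least $\alpha$ such that every map of level $\geq\alpha$ between compacta co-elementarily equivalent to $X$ is co-elementary. Theorems of Bankston imply that the height is at most $\omega$, and that a nondegenerate continuum of height $0$ has dimension one. We show that for finite-dimensional continua there is no other restriction: for $1\leq d<\infty$ and $0\leq h\leq\omega$, there is a continuum of dimension $d$ and height $h$ if and only if $d=1$ or $h\geq1$.

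The proof extends the theory of co-existentially closed continua to every finite dimension. Call a continuum {\it $(n,p)$-closed\/} if every surjection onto it from a continuum is co-existential, provided it is injective on $H^n(-;\F_p)$. We prove: $(i)$ every continuum is the image of an $(n,p)$-closed one under a map that is bijective on $H^n(-;\F_p)$; $(ii)$ such continua are hereditarily indecomposable, and have dimension exactly $n$ unless this group vanishes; $(iii)$ they form a co-elementary class; and $(iv)$ those for which the group has a given finite rank form a single co-elementary equivalence class, in which all co-existential maps are co-elementary.
\end{quote}

\noindent
{\it A.M.S. Subject Classification\/} (2020): 03C20, 03C66, 54C10, 54F15, 54F45, 55N05.

\section{Introduction.}

In \cite{Ban2}, P.~Bankston arranged the surjections between compacta (compact Hausdorff spaces) into levels, dual to the quantifier levels of embeddings in model theory. Every continuous surjection has {\bf level} $\geq0$. A map $f:Y\to X$ has level $\geq k+1$ if $f\circ g$ is co-elementary for some $g$ of level $\geq k$, and level $\geq\omega$ if it has all finite levels. Maps of level $\geq1$ are {\bf co-existential}. A continuum is {\bf co-existentially closed} if all surjections from continua onto it are co-existential. Bankston proved that maps of level $\geq\omega$ are co-elementary, gave a test for collapse of the hierarchy at a finite level, and showed that co-existentially closed continua are indecomposable and one-dimensional (Theorems 2.10, 4.1 and 4.5 of \cite{Ban2}).

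Define the {\bf height} of $X$ to be the least $\alpha$ such that all maps of level $\geq\alpha$ between compacta co-elementarily equivalent to $X$ are co-elementary. The first of Bankston's theorems bounds the height by $\omega$. The last implies that a nondegenerate continuum of height $0$ is one-dimensional. Our main result, \ref{main}, determines all pairs (dimension, height) for finite-dimensional continua. The bound $\omega$ is attained in every positive dimension, as is every finite height other than $0$. In particular the restriction to dimension one disappears as soon as the collapse is allowed to begin at level $1$.

The closest later work concerns height $0$. Co-existentially closed continua are hereditarily indecomposable \cite{Ban4}, the pseudo-arc is one of them \cite{EGV}, and their first integral cohomology is divisible \cite{EL}. In \S3 we study continua for which one cohomology group is the only obstruction to co-existentiality. These exist in all finite dimensions and form co-elementary classes. The special case where the group vanishes is the question, posed in \cite{Ban2} and recorded as open in \cite{EL}, of whether the co-existentially closed continua form a co-elementary class. Our concern is with nonvanishing groups. They provide the examples of height $1$, and the pieces from which the other examples are assembled in \S4.

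We recall the background. Maps are continuous, and dimension is covering dimension. The {\bf ultracoproduct} $\sum_\D X_i$ is the spectrum of the Banach ultraproduct of the algebras $C(X_i)$; equivalently, it is the fiber over $\D$ in the Stone-\v Cech compactification of the disjoint sum \cite{Ban1}. We write $X_\D$ for the ultracopower and $\nabla:X_\D\to X$ for the codiagonal map. A choice of points $x_i\in X_i$ gives an {\bf internal point} $[x_i]$, and these are dense. The sets $\sum_\D A_i$, with $A_i\subseteq X_i$ closed, form a lattice base, with lattice operations computed coordinatewise. Maps $u_i$ into a fixed compactum have a limit map $\lim_\D u_i$. Every map into $\R^k$ is such a limit, and its image is the limit of the images in the Hausdorff metric $d_H$. We use the maximum norm on $\R^k$.

A map is {\bf co-elementary} if it is dual to an elementary embedding of algebras of continuous functions, in the sense of continuous logic. By the ultrapower theorem this agrees with the definition in \cite{Ban2}; the same goes for co-elementary equivalence, written $\equiv$ (see \cite{BBHU,EGV}). A {\bf co-elementary class} is one closed under ultracoproducts and $\equiv$. We use the following facts.

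\begin{itemize}
\item[(B1)] Maps of level $\geq\omega$ are co-elementary \cite[2.10]{Ban2}.
\item[(B2)] If $f:Y\to X$ has level $\geq k+1$, then $f\circ g=\nabla$ for some $g:X_\D\to Y$ of level $\geq k$. Ultracopowers of maps of level $\geq k$ have level $\geq k$. Co-elementary maps are closed under composition, and $f$ is co-elementary if $g$ and $f\circ g$ are. Any set of co-elementarily equivalent compacta have homeomorphic ultracopowers via a single ultrafilter \cite[\S2]{Ban2}.
\item[(B3)] Connectedness, having dimension $\leq n$, and being a hereditarily indecomposable continuum all pass to ultracoproducts and to co-existential images \cite{Ban1,Ban3,Ban4}.
\end{itemize}

In \S\S2--3, unless stated otherwise, spaces may carry a fixed finite number (possibly zero) of distinct {\bf base points}. The surjections under discussion, including the witnesses $g:X_\D\to Y$, must then preserve them, and evaluation at each base point is added to the language of $C(X)$. The ultrapower and L\"owenheim-Skolem theorems of \cite{BBHU} apply to these structures. The domain of any surjection onto a space with base points can be given base points by choosing preimages.

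\section{Approximate Sections and Cohomology.}

Let $f:Y\to X$ be a surjection. A {\bf test} for $f$ consists of maps $u:X\to\R^k$, $v:Y\to\R^l$ and a number $\eps>0$. Put $\bar v:=(u\circ f,v)$. A {\bf solution} of the test is a map $w:X\to\R^l$, agreeing with $v$ at corresponding base points, such that
$$d_H\bigl((u,w)[X],\bar v[Y]\bigr)<\eps.$$
Tests are directed by adding coordinates and decreasing $\eps$. Part $(ii)$ below is the usual description of existential embeddings.

\subsection{Lemma.}\label{test}
$(i)$ Let $\gamma_\lambda:X\to Y$ be a net of functions, not necessarily continuous. Suppose that for each test, and all sufficiently large $\lambda$, the function $\bar v\circ\gamma_\lambda$ is uniformly within $\eps$ of $(u,w)$ for some map $w$. If the ultrafilter $\D$ contains all tails of the net, there is a map $g:X_\D\to Y$ with $f\circ g=\nabla$ and $g([x_\lambda])=\lim_\D\gamma_\lambda(x_\lambda)$.

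$(ii)$ $f$ is co-existential if and only if every test has a solution.

\pf {\it Ad\/} $(i)$: For $\varphi\in C(Y)$, the distance from $\varphi\circ\gamma_\lambda$ to $C(X)$ tends to $0$. So these functions determine an element of $C(X_\D)$. This defines a unital $*$-homomorphism sending $\psi\circ f$ to $\psi\circ\nabla$, and $g$ is its dual.

{\it Ad\/} $(ii)$: Given a solution $w$ of the test $\lambda$, choose $\gamma_\lambda(x)$ so that $\bar v(\gamma_\lambda(x))$ is within $\eps$ of $(u,w)(x)$, sending base points to base points. The homomorphism in $(i)$ is then isometric, so $g$ is onto. Conversely, given a surjective witness $g$, write $v\circ g=\lim_\D w_i$. The sets $(u,w_i)[X]$ converge to $\bar v[Y]$. Almost every $w_i$ is a solution, after a small correction near the base points. \done

Cohomology is \v Cech (equivalently, sheaf) cohomology, with coefficients in a finite field $\F$. By continuity, $H^m(\sum_\D X_i)$ is the direct limit over $J\in\D$ of the groups $H^m(\beta(\bigsqcup_{i\in J}X_i))$. Restriction to the summands gives a natural map
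$$\theta:H^m\Bigl(\sum\nolimits_\D X_i\Bigr)\to\prod\nolimits_\D H^m(X_i).$$
For an ultracopower, $\theta\circ\nabla^*$ is the diagonal embedding. Eagle and Lau \cite{EL} consider this map for integral $H^1$. The next lemma is essentially a case of a theorem of Calder and Siegel \cite{CS}; we include a short proof.

\subsection{Lemma.}\label{los}
If $\dim X_i\leq d<\infty$ for all $i$, then $\theta$ is an isomorphism.

\pf Let $Y:=\bigsqcup_{i\in J}X_i$, with inclusion $j:Y\to\beta Y$. Take a closed neighborhood $W$ of a point $z\in\beta Y$, put $A:=W\cap Y$, and let $c\in H^m(A)$. If $m>0$, then $c$ vanishes locally. Each $A\cap X_i$ therefore has a finite open cover by sets on which $c$ vanishes, and the cover may be chosen to consist of $d+1$ disjoint families. So $A$ is covered by $d+1$ open sets on each of which $c$ vanishes. If $m=0$, then $A$ is covered by finitely many open sets on which $c$ is constant.

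A finite open cover of the normal space $A$ extends to one of $\beta A=\overline A$, and $\overline A$ is a neighborhood of $z$. Hence $R^mj_*\F=0$ for $m>0$, and $j_*\F=\F$. The Leray spectral sequence gives $H^m(\beta Y)=H^m(Y)=\prod_{i\in J}H^m(X_i)$. Now pass to the limit over $J$. \done

\subsection{Lemma.}\label{inj}
If $f:Y\to X$ is co-existential and $A\subseteq X$ is closed, then $H^m(A)\to H^m(f^{-1}[A])$ is injective.

\pf A witness $g$ sends $A_\D$ into $f^{-1}[A]$. The composite $A_\D\to A$ is the codiagonal map, which is injective on cohomology because $\theta\circ\nabla^*$ is. \done

Ultracoproducts do not commute with products, but the discrepancy is invisible to the cohomology we use.

\subsection{Lemma.}\label{cube}
Let $X=\sum_\D X_i$, with the dimensions of the $X_i$ bounded. Let $J$ be a finite-dimensional cube, and $\rho:\sum_\D(X_i\times J)\to X\times J$ the natural map. For closed $A\subseteq X\times J$, the map $\rho$ induces an isomorphism $H^*(A)\to H^*(\rho^{-1}[A])$.

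\pf The fiber over $(x,t)$ is the directed intersection of the sets $\sum_\D(A_i\times J')$, where $x\in\sum_\D A_i$ and $J'$ is a cubical neighborhood of $t$ in $J$. By \ref{los}, projection of such a set onto $\sum_\D A_i$ is an isomorphism on cohomology. By continuity, the fiber has the cohomology of $\{x\}$. Apply the Vietoris-Begle theorem. \done

\section{Closed Continua in Every Dimension.}

Fix $n\geq1$ and a prime $p$. Write $H(X):=H^n(X;\F_p)$, and call the dimension of this vector space the {\bf rank} of $X$. A surjection between continua is {\bf admissible} if it is injective on $H$. By \ref{inj}, co-existential maps between continua are admissible. A continuum is {\bf $(n,p)$-closed} if, conversely, every admissible map onto it is co-existential.

We first construct enough admissible maps. The use of Bing's partitions to obtain hereditarily indecomposable preimages goes back to work on the Ma\'ckowiak-Tymchatyn theorem; see \cite{HMP}.

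\subsection{Lemma.}\label{res}
Let $X$ be a continuum, $K$ a subspace of $H(X)$, and $q\neq p$ a prime. There is a surjection $f:Y\to X$, with $Y$ a hereditarily indecomposable continuum of dimension $\leq n$, such that:

$(i)$ the kernel of $f^*$ on $H(X)$ is $K$;

$(ii)$ $f^*$ is zero on $H^n(X;\F_q)$; and

$(iii)$ $H(X)\to H(f^{-1}[A])$ is zero for every proper closed $A\subseteq X$.

\pf Let $\U$ be a finite cover of $X$ by nonempty open sets, with (connected) nerve $N$ and canonical map $\kappa:X\to N$. Let $\Lambda\subseteq H_n(N;\F_p)$ be the annihilator of $(\kappa^*)^{-1}[K]$. We build a connected complex $P$ and a map $\pi:P\to N$ by attaching one $n$-cell to a subcomplex $N_0$ for each member of a basis of $\Lambda$.

If $n\geq2$, let $N_0$ be the $(n-1)$-skeleton. Represent the basis member by an integral chain $z$ that is a cycle modulo $p$; multiplying by a suitable integer, make $z$ divisible by $q$. By the relative Hurewicz theorem, $z$ is represented by a map $(D^n,\partial D^n)\to(N^{(n)},N_0)$. Attach a cell along the boundary of this map, and let $\pi$ be given by the map on that cell. If $n=1$, let $N_0$ be a maximal tree, represent the basis member by the $q$th power of a loop, and attach a circle mapping to it.

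In both cases $\pi$ is the inclusion on $N_0$, the image of $H_n(P;\F_p)$ is $\Lambda$, and the image of $H_n(P;\F_q)$ is zero. Thus $\pi^*$ has kernel $(\kappa^*)^{-1}[K]$ on $H(N)$, and vanishes on $H^n(N;\F_q)$. After a homotopy inside the new cells, the image of each new open cell contains all vertices of $N$.

By Bing's theorem \cite{Bing}, the poles of the suspension of $P$ are separated by a closed set all of whose components are hereditarily indecomposable. The suspension is a unicoherent Peano continuum, so one component $Z_\U\subseteq P\times(0,1)$ already separates the poles \cite[\S57]{Kur}. It projects onto $P$. As it contains no arc, it has no interior in any $(n+1)$-cell, so $\dim Z_\U\leq n$.

The projection $Z_\U\to P$ is injective on cohomology. Indeed, write $P\times[0,1]$ as the union of two closed sets meeting in $Z_\U$, one containing the top and the other the bottom. Suppose a class $e$ of $P$ vanishes on $Z_\U$. By the Mayer-Vietoris sequence, some class on $P\times[0,1]$ restricts to $e$ on the top and to $0$ on the bottom. So $e=0$.

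Let $r_\U:Z_\U\to N$ be the composite map. Take an ultrafilter $\D$ on the set of covers, containing all tails under refinement, and put $Y:=\sum_\D Z_\U$. This continuum is hereditarily indecomposable and of dimension $\leq n$, by (B3). Pick $x_U\in U$ for $U\in\U$. For a function $\varphi$ on $X$, let $\varphi_\U$ be the simplexwise affine function on $N$ with value $\varphi(x_U)$ at the vertex $U$. The image of $r_\U$ contains all vertices, so $\varphi\mapsto\lim_\D\varphi_\U\circ r_\U$ is an isometric $*$-homomorphism $C(X)\to C(Y)$. Let $f$ be its dual.

Any cohomology class $e$ of $X$ has the form $\varphi^*c$, with $\varphi$ a map into an open subset $O$ of a Euclidean space and $c$ a class of $O$. For fine $\U$, the maps $\varphi_\U$ take values in a fixed compact subset of $O$, and $\varphi_\U\circ\kappa$ is homotopic to $\varphi$ in $O$. Moreover, $\theta(f^*e)$ is represented by the classes $r_\U^*\varphi_\U^*c$. Assertions $(i)$ and $(ii)$ now follow from \ref{los}.

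For $(iii)$, take $\psi:X\to[0,1]$ vanishing on $A$ and attaining the value $1$. Then $f^{-1}[A]\subseteq\sum_\D Z'_\U$, where $Z'_\U:=\{\psi_\U\circ r_\U\leq1/2\}$. For fine $\U$, the projection of $Z'_\U$ to $P$ misses an interior point of each new cell. The complement of these points deformation retracts to $N_0$, and $H(N_0)=0$. So $r_\U^*\varphi_\U^*c$ vanishes on $Z'_\U$, and \ref{los} applies again. \done

\subsection{Theorem.}\label{prop}
Every $(n,p)$-closed continuum $X$ is nondegenerate and hereditarily indecomposable. It has dimension $\leq n$, with equality if its rank is positive. Moreover $H^n(X;\F_q)=0$ for all primes $q\neq p$, and every class in $H(X)$ vanishes on every proper closed subset.

\pf The map from an arc to a point is admissible but not co-existential, so $X$ is nondegenerate. The map given by \ref{res} with $K=0$ is admissible, hence co-existential. Apply (B3) and \ref{inj}. If $H(X)\neq0$, then $\dim X\geq n$. \done

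The main step is to show that closedness survives ultracoproducts.

\subsection{Theorem.}\label{class}
The $(n,p)$-closed continua form a co-elementary class. So do those of any given finite rank.

\pf Let $X=\sum_\D X_i$, with each $X_i$ $(n,p)$-closed. Let $f:Y\to X$ be admissible, and let $(u,v,\eps)$ be a test. Write $u=\lim_\D u_i$, put $L:=\bar v[Y]$, and choose a cube $J\subseteq\R^l$ containing $v[Y]$. With $\rho$ as in \ref{cube}, set
$$W:=\rho^{-1}\bigl[(f,v)[Y]\bigr].$$
By \ref{cube}, $W$ is a continuum and its projection to $X$ is admissible. Also $\lim_\D(u_i\times\mathrm{id})$ maps $W$ onto $L$. For $\delta>0$ define
$$Z_i(\delta):=\{(x,t)\in X_i\times J:\operatorname{dist}((u_i(x),t),L)\leq\delta\}.$$
Then $W\subseteq\sum_\D Z_i(\eps)$. We will find continua $C_i\subseteq Z_i(2\eps)$, projecting onto $X_i$, with $W\subseteq\sum_\D C_i$. Fix points $a_i\in X_i$.

Let $O_i$ be the union of the components of $Z_i(\eps)$ that project onto $X_i$. Any other component misses some fiber, and so has a clopen neighborhood missing that fiber. In particular $O_i$ is closed. We claim that $W\subseteq\sum_\D O_i$.

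If not, $W$ meets $\sum_\D F_i$ for some closed sets $F_i\subseteq Z_i(\eps)\setminus O_i$. Cover $F_i$ by finitely many clopen subsets of $Z_i(\eps)$ whose projections are proper, and let $G_i$ be their union. Since $W$ is connected, $W\subseteq\sum_\D G_i$. In each of these finitely many projections, the component of $a_i$ (if there is one) is a proper subcontinuum of $X_i$. It is nowhere dense, because $X_i$ is indecomposable. Choose $b_i\in X_i$ outside all these components. No component of $G_i$ meets both the fiber over $a_i$ and the fiber over $b_i$. Hence $G_i$ splits into two clopen sets, one missing the first fiber and the other missing the second. Now $W$ lies in the ultracoproduct of the first sets or in that of the second. Its projection then misses $[a_i]$ or $[b_i]$, a contradiction. This proves the claim.

Cover $J$ by $N$ subcubes of diameter $\leq\eps$. Two points of $Z_i(\eps)$ over $a_i$ whose second coordinates lie in one subcube are joined by a segment in $Z_i(2\eps)$. Every component of $O_i$ meets the fiber over $a_i$. Therefore $O_i$ meets at most $N$ components of $Z_i(2\eps)$, and each of these projects onto $X_i$. As $N$ does not depend on $i$ and $W$ is connected, we can choose one of these components $C_i$, for almost every $i$, so that $W\subseteq\sum_\D C_i$.

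The projection $C_i\to X_i$ is admissible for almost all $i$. Otherwise choose nonzero classes $e_i\in H(X_i)$ that vanish on $C_i$. Since $\dim C_i\leq n+l$, Lemma \ref{los} yields a nonzero class of $X$ that vanishes on $\sum_\D C_i$, hence on $W$. This is impossible.

If $[x_i]$ and $y$ are corresponding base points of $X$ and $Y$, then the internal point $[(x_i,v(y))]$ lies in $W$. So $(x_i,v(y))\in C_i$ for almost all $i$, and we take it as a base point of $C_i$. Finally, $(u_i\times\mathrm{id})[C_i]$ lies within $2\eps$ of $L$, and the limit of these sets contains $L$. Their Hausdorff distance from $L$ is thus at most $2\eps$, almost always.

Since $X_i$ is $(n,p)$-closed, the test for $C_i\to X_i$ given by $u_i$, the second coordinate, and $\eps$ has a solution $w_i$. Then $w:=\lim_\D w_i$ has the right values at the base points, and $d_H((u,w)[X],L)\leq3\eps$. As $\eps$ was arbitrary, $f$ is co-existential. So the class is closed under ultracoproducts.

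Now suppose $X$ is co-elementarily equivalent to an $(n,p)$-closed continuum. By what we have shown, some $X_\D$ is $(n,p)$-closed, and so $\dim X\leq n$. Let $f:Y\to X$ be admissible. The map $\theta$ is natural, and is injective for $X$; hence $f_\D:Y_\D\to X_\D$ is admissible, and therefore co-existential. A witness for $f_\D$, followed by $\nabla:Y_\D\to Y$, is a witness for $f$. Thus $X$ is $(n,p)$-closed. The assertion about rank follows from \ref{los}. \done

\subsection{Theorem.}\label{exist}
Let $X$ be a continuum and $V$ a subspace of $H(X)$. There is a surjection $f:Y\to X$, with $Y$ $(n,p)$-closed, such that $f^*$ maps $V$ isomorphically onto $H(Y)$. If $X$ is metrizable, $Y$ may be taken metrizable.

\pf Call a continuum mapping onto $X$ {\it faithful\/} if $V$ injects into its cohomology. By continuity, inverse limits of chains of faithful continua and surjections over $X$ are faithful. We use the standard construction of existentially closed structures.

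A {\it problem\/} over a faithful $X'$ consists of a map $u:X'\to\R^k$, a compact set $L\subseteq\R^{k+l}$, and a point of $\R^l$ for each base point. A surjection $g:X''\to X'$ {\it realizes\/} it if $(u\circ g,w)[X'']=L$ for some $w$ taking the prescribed values at the base points. Realization persists under further surjections. Well-order the problems over $X'$. At each step pass to a faithful preimage of the current space realizing the next problem, if there is one, and take inverse limits at limit steps. Starting with $X$, perform $\omega$ such rounds, and let $Y$ be the inverse limit.

Suppose $Y'\to Y$ is a surjection with $Y'$ faithful, and consider a test for it. After a small change, $u$ factors through the space reached at the end of some round. The resulting problem is realized by $Y'$, so it was realized during the next round. Hence the test has a solution, and $Y'\to Y$ is co-existential. In particular $Y$ is $(n,p)$-closed. Apply \ref{res} to $Y$, with $K$ a complement of the image of $V$. The resulting continuum is faithful, so $K=0$ by \ref{inj}.

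If $X$ is metrizable, replace $C(Y)$ by a separable elementary substructure containing $C(X)$. Its spectrum is $(n,p)$-closed by \ref{class}, and has the same cohomology $H$ by \ref{inj}. \done

\subsection{Theorem.}\label{complete}
Let $r<\omega$, and consider spaces without base points. The $(n,p)$-closed continua of rank $r$ form a single co-elementary equivalence class. For a surjection between two of them, being admissible, co-existential and co-elementary are equivalent.

\pf Let $f:Y\to X$ be admissible, with both spaces in the class. Then $f^*$ is bijective, and there is a surjection $g:X_\D\to Y$ with $f\circ g=\nabla$. By \ref{class}, $X_\D$ is in the class, and $\nabla^*$ is bijective. So $g$ is again an admissible map within the class. By induction on $k$, all such maps have level $\geq k$, and by (B1) they are co-elementary. The other implications follow from \ref{inj}.

The class is nonempty: apply \ref{exist} to an $n$-sphere wedge of rank $r$. Let $X,X'$ be members, and choose an isomorphism $\iota:H(X)\to H(X')$. The projections embed $H(X)\oplus H(X')$ in $H(X\times X')$. Apply \ref{res} to $X\times X'$ with $K:=\{e-\iota e:e\in H(X)\}$. In the resulting continuum, $H(X)$ and $H(X')$ inject onto one subspace $V$. Applying \ref{exist} to $V$ gives a member of the class with admissible maps onto both $X$ and $X'$. These maps are co-elementary, so $X\equiv X'$. \done

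\subsection{Remark.}\label{zero}
The $(n,p)$-closed continua of rank $0$ are exactly the co-existentially closed continua. Indeed, a co-existentially closed continuum has rank $0$, by \ref{res} (with $K=H(X)$) and \ref{inj}; and every surjection from a continuum onto a continuum of rank $0$ is admissible.

\section{Fans over Graded Spaces.}

We now attach closed continua to a Boolean space in such a way that the level of a map can be read off from that space. The combinatorics is that of the Rieger-Nishimura ladder \cite{Nis}, familiar from Boolean algebras with distinguished ideals \cite{Tou}. The patching arguments are in the style of Feferman and Vaught \cite{FV}.

A {\bf graded space} is a Boolean space $S$ with closed sets $S=Q_0\supseteq Q_1\supseteq\cdots$, where $Q_1\neq\emptyset$, such that each $G_i:=Q_i\setminus Q_{i+1}$ has no isolated points and has closure
$$T_i:=G_i\cup Q_{i+2}.$$
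Put $T:=T_{-1}:=Q_1$. No $Q_i=T_i\cup T_{i+1}$ has isolated points, and for $k\geq1$ we have
\begin{equation}\label{ladder}
Q_{k+1}=T_{k-2}\cap T_{k-1},\qquad T_k=\overline{Q_k\setminus T_{k-1}}.
\end{equation}

An ultracopower of a graded space is graded by the sets $(Q_i)_\D$, and its sets $T_i$ are the $(T_i)_\D$. To see this, note that $T_i$ is determined by $T_i\cup Q_{i+1}=Q_i$ and $T_i\cap Q_{i+1}=Q_{i+2}$. The remaining requirement says that each clopen set meeting $T_i$ contains two disjoint clopen sets that meet $Q_i$ and miss $Q_{i+1}$. All of this passes to ultracopowers.

For $1\leq m\leq\omega$, consider the compact space of infinite sequences in the ordinal space $m+1$ in which each entry either equals its predecessor or is smaller by at least two. (After $\omega$, any entry is allowed.) Let $S_m$ be its product with the Cantor set, and let $Q_i$ consist of the points with all entries $\geq i$. Then $G_i$ consists of the points with eventual entry $i$. These accumulate exactly on $G_i\cup Q_{i+2}$, so $S_m$ is a metrizable graded space.

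For $k\geq0$, a map of graded spaces is {\bf $k$-exact} if it takes each of $T_{-1},\dots,T_{k-1},Q_k$ onto the corresponding set. Codiagonal maps are $k$-exact for all $k$.

Fix $n\geq1$. By \ref{exist}, applied to the $n$-sphere, choose metrizable continua $M$ and $M'$ of rank one, where $M$ is $(n,2)$-closed with base points $a,b$, and $M'$ is $(n,3)$-closed with base point $c$. For a graded space $S$, form $F(S)$ from the disjoint union of $S\times M$ and $T\times M'$. Collapse $S\times\{a\}$ to a point $o$, the {\bf vertex}, and identify $(s,b)$ with $(s,c)$ for $s\in T$. If $S$ is metrizable, $F(S)$ is a metrizable continuum, of dimension $n$ by the sum theorem.

A {\bf fan} is an ultracopower $X=F(S)_\D$; principal ultrafilters are allowed. Ultracopowers of fans are fans. The {\bf base} of $X$ is the graded space $S^X:=S_\D$, with distinguished sets $Q_i^X,G_i^X,T_i^X$. The fan is obtained from $(S\times M)_\D$ and $(T\times M')_\D$ by the corresponding identifications. Their fibers over $s\in S^X$ are the {\bf blade} $B_s$ and, when $s\in T^X$, the {\bf tip} $B'_s$. Blades and tips are called {\bf pieces}.

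Distinct blades meet only at $o$, and distinct tips are disjoint. The blade $B_s$ has a second base point $b_s$, depending continuously on $s$. When $s\in T^X$, this is the only point of $B'_s$ on any blade. There is a projection $X\setminus\{o\}\to S^X$. There are also projections $X\to M$ and $X\to M'$, the first collapsing the tips to $b$ and the second collapsing the blades to $c$.

\subsection{Lemma.}\label{pieces}
Let $X$ be a fan.

$(i)$ Each blade, with base points $o,b_s$, is $(n,2)$-closed of rank one, and its projection to $M$ is admissible. The analogous statement holds for tips, with $M'$ and the prime $3$.

$(ii)$ For a map $u:X\to\R^k$, the sets $u[B_s]$ and $u[B'_s]$ depend continuously on $s$.

$(iii)$ If $A\subseteq X$ is closed, a class in $H^n(A;\F)$ that vanishes on the intersection of $A$ with each piece is zero.

\pf We treat blades in $(i)$ and $(ii)$; tips are identical. Let $\D$ be an ultrafilter on $I$. A function $\varphi$ on $(S\times M)_\D$ is represented by maps $\varphi_i:S\to C(M)$. Let $\nu$ be the function on $S_\D$ represented by $t\mapsto\|\varphi_i(t)\|$. The maximum of $|\varphi|$ over any clopen subset of the base equals that of $\nu$. Shrinking this subset to $s$, we find $\|\varphi|_{B_s}\|=\nu(s)$. Thus this norm is continuous in $s$. Applying this to continuous functions of $u$ gives $(ii)$.

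Choose an ultrafilter $\mathcal W$ on the set $I\times S$ that converges to $s$ in $\beta(I\times S)$. By the norm formula, $\varphi\mapsto(\varphi_i(t))_{(i,t)}$ induces an embedding of $C(B_s)$ into $C(M_{\mathcal W})$, respecting base points. This embedding passes the Tarski-Vaught test. For, given a formula $\Phi(\bar x,y)$, parameters $\bar\varphi_i(t)$ and $\eps>0$, a witness for $\inf_y\Phi(\bar\varphi_i(t),y)$ to within $\eps$ remains such on a clopen neighborhood of $t$. So witnesses may be chosen locally constant in $t$, and they then define an element of $C(B_s)$. Hence $M_{\mathcal W}\to B_s$ is co-elementary. Its composite with $B_s\to M$ is the codiagonal map, and $(i)$ follows from \ref{class}.

For $(iii)$, recall that for a map of a compactum to a Boolean space, a class vanishing on all fibers is zero: by continuity it vanishes over each member of a finite clopen partition. Let $A_1$ and $A_2$ be the parts of $A$ in the blades and in the tips. The class vanishes on $A_2$, and on the preimage $\tilde A_1$ of $A_1$ in $(S\times M)_\D$. If $o\notin A_1$, then $\tilde A_1=A_1$. Otherwise $A_1$ is obtained from $\tilde A_1$ by collapsing the retract $(S\times\{a\})_\D$, so $H^n(A_1)\to H^n(\tilde A_1)$ is injective. In either case the class vanishes on $A_1$. Finally, the projection $A_2\to T^X$ embeds $A_1\cap A_2$ in a Boolean space. Therefore $H^{n-1}(A_2)\to H^{n-1}(A_1\cap A_2)$ is onto, and the Mayer-Vietoris sequence finishes the proof. \done

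A surjection $f:Y\to X$ of fans is {\bf good} if it maps each blade into a blade, nontrivially on $H^n(-;\F_2)$, and each tip into a tip, nontrivially on $H^n(-;\F_3)$. By \ref{prop}, pieces are then mapped {\it onto\/} pieces. Define the {\bf base map} $\sigma:S^Y\to S^X$ by $f[B_s]=B_{\sigma(s)}$. It is onto, so $f(o)=o$. For $s\in T^Y$ we have $f[B'_s]=B'_{\sigma(s)}$ and $f(b_s)=b_{\sigma(s)}$.

The base map is continuous: for closed $A\subseteq S^X$, the set $\sigma^{-1}[A]$ is the projection of the compact set $f^{-1}[\{b_t:t\in A\}]$. It is also $0$-exact. We call $f$ $k$-exact if $\sigma$ is. Codiagonal maps of fans commute with the projections to $M$ and $M'$, so they are good by \ref{pieces}$(i)$.

\subsection{Proposition.}\label{upper}
For $k\geq1$, a map of fans of level $\geq k+1$ is good and $k$-exact.

\pf First let $f:Y\to X$ have level $\geq2$. Choose a co-existential $g:X_\D\to Y$ with $f\circ g=\nabla$. Let $B$ be a blade of $Y$, and let $e\in H^n(Y;\F_2)$ be the pullback of the generator for $M$. Then $e$ is nonzero on $B$, so $g^*e$ is nonzero on $g^{-1}[B]$ by \ref{inj}. By \ref{pieces}$(iii)$, it is nonzero on $P\cap g^{-1}[B]$ for some piece $P$ of $X_\D$. Theorem \ref{prop} now shows, in turn, that $P$ is not a tip, that $P\subseteq g^{-1}[B]$, and that $g[P]=B$. Thus $f[B]=\nabla[P]$ is a blade. The restriction of $f$ to $B$ is nontrivial on cohomology, because that of $\nabla$ to $P$ is. The same argument with $M'$ and $\F_3$ handles tips. So $f$ is good.

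For $1$-exactness it remains to show $\sigma[T_0^Y]=T_0^X$. We have $G_0^X\subseteq\sigma[G_0^Y]$ by $0$-exactness, which gives one inclusion. For the other, let $s\in G_0^Y$, and choose a blade $B_t$ of $X_\D$ with $g[B_t]=B_s$, as above. Suppose it has a tip. The continuum $g[B'_t]$ meets $B_s$. It misses $o$, because its image under $f$ is a tip. So it projects to the single point $s$, and as $B_s$ has no tip, $g[B'_t]\subseteq B_s$. This puts the tip $\nabla[B'_t]$ inside the blade $f[B_s]$, which is absurd. Hence $t\in G_0^{X_\D}$, and $\sigma(s)=\nabla(t)\in T_0^X$.

Now assume the result for some $k\geq1$, and let $f$ have level $\geq k+2$. We may take $g$ good, with a $k$-exact base map $\tau$. Since $\sigma\circ\tau=\nabla$, the map $\sigma$ is also $k$-exact. By \eqref{ladder}, both maps send $Q_{k+1}$ into $Q_{k+1}$. Their composite sends it onto $Q_{k+1}^X$, so $\sigma$ does too.

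A $k$-exact map sends $Q_k$ onto $Q_k$ and $T_{k-1}$ into $T_{k-1}$. So the image of $Q_k\setminus T_{k-1}$ contains the corresponding set, and by \eqref{ladder} the image of $T_k$ contains $T_k$. Applying this to $\sigma$ and to $\tau$ gives
$$T_k^X\subseteq\sigma[T_k^Y]\subseteq\sigma\tau[T_k^{X_\D}]=T_k^X.$$
So $f$ is $(k+1)$-exact. \done

\subsection{Proposition.}\label{lower}
For $k\geq0$, a good $k$-exact map $f:Y\to X$ has level $\geq k+1$. All the successive witnesses may be taken to preserve the vertex.

\pf Fix a test $(u,v,\eps)$. Let $s\in S^Y$ and $t:=\sigma(s)$. The map $B_s\to B_t$ is admissible; as second base point of $B_s$ take a preimage of $b_t$, namely $b_s$ if $s\in T^Y$. If $s\in T^Y$, the map $B'_s\to B'_t$ is admissible too. By \ref{pieces}$(i)$ the restricted tests have solutions, and when there are two they agree at $b_t$. Extend their union to a map $w_s:X\to\R^l$; note that $w_s(o)=v(o)$. By \ref{pieces}$(ii)$, there is an open neighborhood $O_s$ of $t$ such that for $r\in O_s$:
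\begin{itemize}
\item[(a)] $d_H((u,w_s)[B_r],\bar v[B_s])<\eps$;
\item[(b)] if $r\in T^X$ and $s\in T^Y$, then $d_H((u,w_s)[B'_r],\bar v[B'_s])<\eps$ and $|(u,w_s)(b_r)-\bar v(b_s)|<\eps$.
\end{itemize}
Suppose $\rho:S^X\to S^Y$ is locally constant, with $r\in O_{\rho(r)}$ for all $r$. Using $w_{\rho(r)}$ on the pieces over $r$ defines a continuous map $w_\rho$ on $X$. We proceed by induction on $k$.

{\it The case $k=0$.} We modify the choices above in two ways. If $t\notin T^X$, shrink $O_s$ so that it misses $T^X$. If $t\in T^X$ but $s\notin T^Y$, choose $\tilde s\in T^Y$ with $\sigma(\tilde s)=t$. Then use the admissible map $B_s\cup B_{\tilde s}\to B_t$, with base points $o,b_{\tilde s}$, in place of $B_s\to B_t$, and use the tip $B'_{\tilde s}$. Now, for every $s$ and every $r\in O_s$, the map $(u,w_s)$ sends all pieces over $r$ to within $\eps$ of $\bar v[Y]$.

Choose finitely many $s$ such that the images of the pieces over them are $\eps$-dense in $\bar v[Y]$. For these $s$ choose distinct points $r_s\in O_s$, with $r_s\in T^X$ when $s\in T^Y$. This is possible since $S^X$ and $T^X$ have no isolated points. The sets $O_s$, $s\in S^Y$, cover $S^X$, so there is a $\rho$ as above with $\rho(r_s)=s$ for the chosen $s$. Then $d_H((u,w_\rho)[X],\bar v[Y])<2\eps$. By \ref{test}, $f$ is co-existential, with $o$ as base point.

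{\it The case $k\geq1$.} Use the unmodified choices. Let $\mathcal R$ be the list $T_{-1},\dots,T_{k-2},Q_{k-1}$. Say that $s\in S^Y$ {\it dominates\/} $r\in S^X$ if $r\in R^X$ implies $s\in R^Y$ for each $R\in\mathcal R$. In that case $s$ dominates all points near $r$. Each $R\in\mathcal R$ is closed, and is the union of $Q_k$ and some of $G_0,\dots,G_{k-1}$. Thus, for $i<k$, points of $T_i^Y$ dominate points of $G_i^X$; and points of $Q_k^Y$ dominate every point. Two consequences follow from the $k$-exactness of $\sigma$.

First, every $r\in S^X$ is dominated by some $s$ with $\sigma(s)=r$. Choose $s\in T_i^Y$ if $r\in G_i^X$ with $i<k$, and $s\in Q_k^Y$ otherwise.

Second, if $R\in\mathcal R$ and $s\in R^Y$, then $s$ dominates infinitely many points of $O_s\cap R^X$. If $s\in G_i^Y$ with $i<k$, then $\sigma(s)\in T_i^X$, and we use $O_s\cap G_i^X$. Otherwise $\sigma(s)\in Q_k^X$, and we use $O_s\cap Q_k^X$.

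Given a test and finitely many pairs $(R,s)$ with $s\in R^Y$, we can therefore choose a locally constant $\rho$ such that $r\in O_{\rho(r)}$ and $\rho(r)$ dominates $r$ for all $r$, and such that $s\in\rho[R^X]$ for each of the given pairs. In particular $\rho[T^X]\subseteq T^Y$. By (a) and (b) there is a function $\gamma:X\to Y$ sending $o$ to $o$, each $B_r$ into $B_{\rho(r)}$, and each $B'_r$ into $B'_{\rho(r)}$, with $\bar v\circ\gamma$ within $\eps$ of $(u,w_\rho)$. (At $b_r$, for $r\in T^X$, take the value $b_{\rho(r)}$.)

These choices form a net $(\rho_\lambda,\gamma_\lambda)$, indexed by tests together with finite sets of pairs. Lemma \ref{test}$(i)$ gives $g:X_\D\to Y$ with $f\circ g=\nabla$. Put $\tau:=\lim_\D\rho_\lambda$. For $R\in\mathcal R$, domination gives $\tau[R^{X_\D}]\subseteq R^Y$. Equality holds because each $s\in R^Y$ eventually lies in $\rho_\lambda[R^X]$. So $\tau$ is $(k-1)$-exact.

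The map $g$ sends $B_r$ into $B_{\tau(r)}$, and $B'_r$ into $B'_{\tau(r)}$. This holds at internal points by construction, and in general by density, since the relations $y\in B_s$ and $y\in B'_s$ are closed. As $f\circ g=\nabla$, these restrictions are nontrivial on cohomology, and hence onto. Thus $g$ is a good $(k-1)$-exact surjection. By induction it has level $\geq k$, and so $f$ has level $\geq k+1$. \done

\section{The Possible Heights.}

\subsection{Theorem.}\label{main}
Let $1\leq d<\infty$ and $0\leq h\leq\omega$. There is a continuum of dimension $d$ and height $h$ if and only if $d=1$ or $h\geq1$. In these cases there is a metrizable one.

\pf Let $X$ be a nondegenerate continuum of height $0$, and let $f:Y\to X$ be a surjection from a continuum. By a theorem of K.~P.~Hart \cite{Hart} (see also \cite[\S2]{EL}), there is a surjection $g:X'\to Y$ with $X'\equiv X$. Then $f\circ g$ is co-elementary, so $f$ is co-existential. Thus $X$ is co-existentially closed, and $\dim X=1$ by \cite[4.5]{Ban2}. This proves necessity.

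A metrizable $(1,2)$-closed continuum of rank $0$ has dimension one and height $0$, by \ref{prop} and \ref{complete}. A metrizable $(d,2)$-closed continuum of rank one has dimension $d$ and height $\leq1$, by the same results. It is not co-existentially closed, by \ref{zero}, so its height is $1$. Both continua exist by \ref{exist}.

For the remaining cases, take $n=d$ in \S4 and put $X:=F(S_m)$, where $1\leq m\leq\omega$. We show that $X$ has height $m+1$ if $m$ is finite, and height $\omega$ otherwise.

Let $X':=F(S_m\sqcup S_m)$. Any $0$-exact map $S_m\sqcup S_m\to S_m$ induces a good map $X'\to X$, acting as the identity on the factors $M$ and $M'$. The map that is the identity on both summands is $k$-exact for all $k$. So $X'\equiv X$, by \ref{lower} and (B1).

For finite $k$ with $1\leq k\leq m$, choose $s\in G_k$. Let $f_k:X'\to X$ be induced by the map that is the identity on the first summand and sends the second to $s$. The point $s$ belongs to $T_{-1},\dots,T_{k-2}$ and $Q_{k-1}$, but not to $T_{k-1}$. So $f_k$ is $(k-1)$-exact but not $k$-exact. By \ref{lower} and \ref{upper}, it has level $\geq k$ but not level $\geq k+1$. Hence the height of $X$ exceeds $k$. In view of (B1), this settles the case $m=\omega$.

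Let $m$ be finite, and let $f:Y\to Z$ have level $\geq m+1$, where $Y\equiv Z\equiv X$. By (B2), for a suitable $\D$ we may regard $f_\D$ as a map of level $\geq m+1$ from the fan $X_\D$ to itself. By \ref{upper} it is good and $m$-exact. In this fan $T_m=Q_m$, and $T_i=Q_i=\emptyset$ for $i>m$. So $f_\D$ is $k$-exact for all $k$, and is co-elementary by \ref{lower} and (B1). Since $f\circ\nabla=\nabla\circ f_\D$, the map $f$ is co-elementary by (B2). The height is therefore $m+1$. \done

The case $m=\omega$ shows that the bound in (B1) is sharp in a strong sense.

\subsection{Corollary.}
For each finite $d\geq1$ there are co-elementarily equivalent metrizable continua $X'$ and $X$ of dimension $d$ such that, for every finite $k\geq1$, some map $X'\to X$ has level $\geq k$ but not level $\geq k+1$.

\subsection{Remark.}
There is also an infinite-dimensional metrizable continuum of height $\omega$. Let $Z$ be an infinite-dimensional hereditarily indecomposable metrizable continuum \cite{Bing}, and wedge it onto $X=F(S_\omega)$ and $X'$ at their vertices. By the ultrapower theorem with a base point, the wedge of a codiagonal map with $\mathrm{id}_Z$ is co-elementary. The witnesses in \ref{lower} preserve the vertex, so they may be wedged with $\mathrm{id}_Z$. Induction then shows that $f_k\vee\mathrm{id}_Z$ has level $\geq k$, and likewise that $X'\vee Z\equiv X\vee Z$.

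Suppose $f_k\vee\mathrm{id}_Z$ were co-elementary. It would be covered by a homeomorphism $X'_\D\vee Z_\D\to X_\D\vee Z_\D$. The pieces and $Z_\D$ are indecomposable, and so have no cut points. Hence the vertex is the only point whose complement has infinitely many components, and $Z_\D$ is the closure of the only infinite-dimensional one. The homeomorphism would therefore restrict to a homeomorphism $X'_\D\to X_\D$ covering $f_k$, contrary to the fact that $f_k$ is not co-elementary.

We have not been able to decide whether an infinite-dimensional continuum can have finite height. Such a height would have to be positive. The method of \S3 does not reach this case, since it needs the dimension bound in \ref{los}.

\end{document}
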